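\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\cL}{\mathcal{L}}
\newcommand{\R}{\mathbb{R}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\sgn}{sgn}

\title[A Short Proof of the Boundary Harnack Principle]{A Short Proof of the Boundary Harnack Principle on Nodal Domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short, self-contained proof of the theorem of F.~Lin and Z.~Lin that the ratio of two elliptic solutions with nested zero sets is H\"older continuous. It consists of one blow-up, at the radius where an explicit quotient is largest. A second, independent blow-up gives their frequency bound and their Liouville theorem.
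\end{abstract}

\maketitle

\section{Introduction}

Let $u$ and $v$ solve the same equation $\cL w=\dv(A\nabla w)=0$ in $B_{10}\subset\R^n$, $n\ge2$, where $A$ is uniformly elliptic and Lipschitz as in \eqref{coeff}, and let $v$ vanish on the zero set $Z(u)$ of $u$. The boundary Harnack principle on nodal domains says that $v/u$ is H\"older continuous across $Z(u)$, with constants that depend on $u$ only through its rate of growth. Nodal domains can have singular boundaries and arbitrarily thin necks, so this does not follow from the classical theory for Lipschitz and NTA domains \cite{CFMS81}, \cite{JK82}.

Ratios of harmonic functions were studied by Mangoubi \cite{M14} in the plane and by Logunov and Malinnikova \cite{LM15}, \cite{LM16} in all dimensions. For Lipschitz coefficients the principle is the main theorem of F.~Lin and Z.~Lin \cite{LL22}. Their proof passes through corkscrew balls, modified Harnack chains, a Carleson estimate, a frequency bound for solutions with a given zero set, and an iteration. It gives a small H\"older exponent. Terracini, Tortone and Vita \cite{TTV25} used the degenerate equation satisfied by $v/u$ to estimate its $C^\alpha$ norm for every $\alpha<1$, provided that the ratio is already known to be $C^\alpha$.

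The closest work to ours, and the simplest earlier proof that we know, is due to Vita \cite{V26}, who removed this proviso and went on to prove Schauder estimates of all orders. On each ball he chooses the constant $c$ for which $v-cu$ has the least $L^2$ norm, and he compares these constants across dyadic scales. Decay of the error is proved by a blow-up, in which orthogonality to $u$ contradicts Murdoch's division theorem for harmonic polynomials \cite{Mu64}. A Campanato argument then recovers the ratio. We show here that, for the H\"older estimate, the blow-up can be made to work alone.

\subsection{Main Results}

The operators $\cL$ and $\cL_1$ below satisfy \eqref{coeff}, and $\Lambda$ stands for the dimension together with the constants in \eqref{coeff}. The hypothesis $N_u\le N_0$ is the doubling condition \eqref{doubling}. We write $\|w\|_E=\sup_E|w|$.

\begin{theorem}\label{Holder}
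Let $\cL u=\cL v=0$ in $B_{10}$, with $N_u\le N_0$ and $Z(u)\subset Z(v)$. For every $\alpha\in(0,1)$ the ratio $v/u$ extends to a function in $C^\alpha(B_1)$, and
\[
\|v/u\|_{C^\alpha(B_1)}\le C(\Lambda,N_0,\alpha)\,\frac{\|v\|_{B_8}}{\|u\|_{B_8}}.
\]
\end{theorem}

This contains \cite[Theorem 1.1]{LL22} and the accompanying bound for $\sup_{B_1}|v/u|$. Up to normalization it is \cite[Theorem 1.1]{V26}, so only the proof is new.

The idea is to work at a point $x$ \emph{off} the nodal set, where the ratio already has a value, and to subtract that value at all scales at once. The solution $w=v-\frac{v(x)}{u(x)}u$ vanishes at $x$ while $u$ does not. Hence
\[
r^{-\alpha}\,\|w\|_{B_r(x)}\big/\|u\|_{B_r(x)}
\]
tends to $0$ with $r$, and attains a maximum at a positive radius. If this maximum could be arbitrarily large, we would blow up at that radius. Comparison with larger radii forces the limits of $w$ and $u$ to be proportional, and comparison with smaller radii forbids it.

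Blowing up at a worst scale and applying a Liouville theorem is a standard scheme; see Simon \cite{S97}. Its use for the pair $(u,v-cu)$, with the passage of the inclusion of zero sets to polynomial limits and the comparison of their degrees, appears in \cite{V26}. What we add is the choice of the point and of the constant, which makes the maximum two-sided. It removes the best approximations, the orthogonality, the summation over scales and the Campanato argument. We also need only an easy special case of Murdoch's theorem, which we prove directly. None of the geometric or potential theoretic tools of \cite{LL22} enters.

The frequency bound of \cite{LL22} is therefore no longer needed for Theorem \ref{Holder}. It has an equally short proof of its own.

\begin{theorem}\label{Frequency}
Let $\cL u=\cL_1v=0$ in $B_{10}$, with $N_u\le N_0$ and $Z(v)\subset Z(u)$. Then
\begin{equation}\label{growth}
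\|v\|_{B_2}\le C(\Lambda,N_0)\,\|v\|_{B_{1/2}}.
\end{equation}
Consequently the frequency $N_v(0,1)$ is bounded in terms of $\Lambda$ and $N_0$.
\end{theorem}

For $Z(v)=Z(u)$ this is \cite[Theorem 1.2]{LL22}. A bound of this kind can also be drawn from Logunov's much deeper lower bound for nodal volume \cite{L18}; see \cite[Section 2.2]{LWY25}. We owe to \cite{L18} the idea of examining a rapidly growing solution near a point where it is maximal on a sphere. As a consequence we recover \cite[Theorem 1.3]{LL22}.

\begin{theorem}\label{Entire}
A harmonic function in $\R^n$ with the same zero set as a harmonic polynomial $u$ is a nonzero constant multiple of $u$.
\end{theorem}

We do not treat the results of \cite[Section 6]{LL22} on a single nodal domain and its harmonic measure, or the higher order estimates of \cite{V26}.

\subsection{Structure of the Paper}

Section \ref{Tools} fixes the notation and proves two elementary lemmas on zero sets. Section \ref{Ratio} proves Theorem \ref{Holder}. Section \ref{Growth}, which does not depend on Section \ref{Ratio}, proves Theorems \ref{Frequency} and \ref{Entire}. Only textbook facts about elliptic equations are used without proof.

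\section{Preliminaries and Tools}\label{Tools}

All operators have the form $\dv(A\nabla\,\cdot\,)$, where $A$ is symmetric and
\begin{equation}\label{coeff}
\lambda I\le A(x)\le\lambda^{-1}I,\qquad |A(x)-A(y)|\le\Lambda_1|x-y|\qquad(x,y\in B_{10}).
\end{equation}
Weak solutions are $C^1$ and satisfy interior $C^{1,\beta}$ estimates for $\beta<1$; see \cite[Section 8.11]{GT01}. By an \emph{entire solution} we mean a solution in $\R^n$ of such an equation with a constant matrix. A linear change of variables makes it harmonic. So it is analytic, and if it is $O(|y|^\gamma)$ at infinity, then it is a polynomial of degree at most $\gamma$.

\subsection{Doubling and Blow-ups}

As in \cite[Section 2.1]{LL22}, $N_u\le N_0$ means that $u\not\equiv0$ in $B_8$ and
\begin{equation}\label{doubling}
\|u\|_{B_r(x)}\le2^{N_0}\|u\|_{B_{r/2}(x)}\qquad\text{whenever }B_r(x)\subset B_8.
\end{equation}
By iteration,
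\begin{equation}\label{iterated}
\|u\|_{B_{Rr}(x)}\le(2R)^{N_0}\|u\|_{B_r(x)}\qquad\text{if }R\ge1\text{ and }B_{Rr}(x)\subset B_8.
\end{equation}
For $x\in B_3$ we have $B_2\subset B_5(x)\subset B_8$, so $\|u\|_{B_8}\le4^{N_0}\|u\|_{B_5(x)}$, and \eqref{iterated} gives
\begin{equation}\label{lower}
\|u\|_{B_r(x)}\ge(r/40)^{N_0}\|u\|_{B_8}\qquad(x\in B_3,\ 0<r\le5).
\end{equation}
In particular $\{u\ne0\}$ is dense in $B_3$.

Now let $\cL_kw_k=0$ in $B_{10}$, $x_k\in B_3$ and $r_k\to0$. Along a subsequence, the rescaled matrices $A_k(x_k+r_ky)$ converge locally uniformly to a constant matrix. If some multiples of the functions $w_k(x_k+r_ky)$ are locally uniformly bounded, then by the interior estimates a subsequence converges in $C^1_{\rm loc}(\R^n)$ to an entire solution with that matrix. By \eqref{iterated}, this applies to solutions $u_k$ with $N_{u_k}\le N_0$: along a subsequence,
\begin{equation}\label{blowup}
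U_k(y):=\frac{u_k(x_k+r_ky)}{\|u_k\|_{B_{r_k}(x_k)}}\longrightarrow U(y).
\end{equation}
Here $\|U\|_{B_1}=1$ and $\|U\|_{B_R}\le(2R)^{N_0}$ for $R\ge1$, so $U$ is a nonzero polynomial.

\subsection{Two Lemmas on Zero Sets}

The first lemma is well known; versions of it appear in \cite{LM16} and \cite{V26}.

\begin{lemma}\label{limits}
Let $F_k,G_k$ be continuous functions with $Z(F_k)\subset Z(G_k)$, converging locally uniformly in $\R^n$ to $F,G$. If $F$ is an entire solution and $F\not\equiv0$, then $Z(F)\subset Z(G)$.
\end{lemma}

\begin{proof}
Let $G(z)\ne0$. There is a ball $B$ centered at $z$ in which $G_k$, and hence $F_k$, has no zeros for large $k$. So $F$ does not change sign in $B$. Since $F\not\equiv0$ in $B$ by analyticity, the strong maximum principle gives $F(z)\ne0$.
\end{proof}

The second is the special case of Murdoch's theorem \cite{Mu64} that we need. It comes down to the simplicity of the first Dirichlet eigenvalue, and we include the classical argument by Picone's identity.

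\begin{lemma}\label{rigid}
Let $P\not\equiv0$ and $Q$ be harmonic polynomials with $Z(P)\subset Z(Q)$ and $\deg Q\le\deg P$. Then $Q$ is a constant multiple of $P$.
\end{lemma}

\begin{proof}
Assume $Q\not\equiv0$, and let $p,q$ be the leading homogeneous parts of $P,Q$, of degrees $d\ge m$. It suffices to show that $m=d$ and $q=cp$. Indeed, $Q-cP$ then satisfies the hypotheses and has degree less than $d$, so by the same assertion it must vanish identically.

Lemma \ref{limits}, applied to $k^{-d}P(ky)$ and $k^{-m}Q(ky)$, gives $Z(p)\subset Z(q)$. Let $D$ be a component of $\{p\ne0\}$ in the unit sphere. Then $p$ and $q$ vanish on $\partial D$, and they are eigenfunctions of the spherical Laplacian with eigenvalues $\mu_d$ and $\mu_m$, where $\mu_j=j(j+n-2)$. If $\varphi$ is Lipschitz with compact support in $D$, testing the equation for $p$ with $\varphi^2/p$ gives
\[
\int_Dp^2|\nabla(\varphi/p)|^2=\int_D\big(|\nabla\varphi|^2-\mu_d\varphi^2\big).
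\]
Take $\varphi=\sgn(q)(|q|-\epsilon)^+$ on $D$. The equation for $q$ gives $\int_D|\nabla\varphi|^2=\mu_m\int_Dq\varphi$. Letting $\epsilon\to0$, we obtain by Fatou's lemma
\[
\int_Dp^2|\nabla(q/p)|^2\le(\mu_m-\mu_d)\int_Dq^2 .
\]
The last integral is positive and $m\le d$. Hence $m=d$ and $q/p$ is a constant $c$ on $D$. Thus $q=cp$ on an open cone, and so everywhere.
\end{proof}

By a linear change of variables, Lemma \ref{rigid} holds for any two polynomial entire solutions of the same equation.

\section{Boundary Harnack and H\"older Continuity}\label{Ratio}

Theorem \ref{Holder} rests on the following lemma: a solution that has all the zeros of $u$, and one more, is small compared with $u$ around the extra zero.

\begin{lemma}\label{extra}
Let $\cL u=\cL w=0$ in $B_{10}$, with $N_u\le N_0$ and $Z(u)\subset Z(w)$, and let $\alpha\in(0,1)$. If $x\in B_1$ and $w(x)=0\ne u(x)$, then
\[
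\frac{\|w\|_{B_r(x)}}{\|u\|_{B_r(x)}}\le C_1r^\alpha\,\frac{\|w\|_{B_8}}{\|u\|_{B_8}}\qquad(0<r\le4),
\]
where $C_1=C_1(\Lambda,N_0,\alpha)\ge1$.
\end{lemma}

\begin{proof}
We may assume $\|u\|_{B_8}=\|w\|_{B_8}=1$. The function
\[
\phi(r)=r^{-\alpha}\,\frac{\|w\|_{B_r(x)}}{\|u\|_{B_r(x)}}
\]
is continuous on $(0,4]$. It tends to $0$ as $r\to0$, because $\|w\|_{B_r(x)}=O(r)$ and $\|u\|_{B_r(x)}\ge|u(x)|>0$. So $\phi$ attains its maximum, and we must bound that maximum.

If there is no bound, then there are $\cL_k,u_k,w_k,x_k$ as above whose functions $\phi_k$ have maximum points $r_k$ with $\phi_k(r_k)\to\infty$. By \eqref{lower}, $\phi_k(r)\le r^{-\alpha}(40/r)^{N_0}$, so $r_k\to0$. Let $U_k\to U$ be as in \eqref{blowup}, and put
\[
W_k(y)=\frac{w_k(x_k+r_ky)}{\|w_k\|_{B_{r_k}(x_k)}}.
\]
The inequality $\phi_k(Rr_k)\le\phi_k(r_k)$ says that $\|W_k\|_{B_R}\le R^\alpha\|U_k\|_{B_R}$ for $0<R\le4/r_k$. Hence a subsequence of $W_k$ converges to an entire solution $W$ of the same equation as $U$, with $\|W\|_{B_1}=\|U\|_{B_1}=1$ and
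\begin{equation}\label{twosided}
\|W\|_{B_R}\le R^\alpha\|U\|_{B_R}\qquad\text{for all }R>0.
\end{equation}
Since $\alpha<1$, \eqref{twosided} for large $R$ shows that $W$ is a polynomial with $\deg W\le\deg U$. Lemma \ref{limits} gives $Z(U)\subset Z(W)$, so $W=\pm U$ by Lemma \ref{rigid}. This contradicts \eqref{twosided} for $R<1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Holder}]
We may assume $\|u\|_{B_8}=\|v\|_{B_8}=1$. Let $f=v/u$ on $B_1\setminus Z(u)$. For $x$ in this set, Lemma \ref{extra} applies to $w=v-f(x)u$ and gives
\begin{equation}\label{approx}
\|v-f(x)u\|_{B_r(x)}\le C_1r^\alpha\big(1+|f(x)|\big)\|u\|_{B_r(x)}\qquad(0<r\le4).
\end{equation}
By the triangle inequality and \eqref{lower},
\[
|f(x)|\le(40/r)^{N_0}+C_1r^\alpha\big(1+|f(x)|\big).
\]
Choosing $r$ with $C_1r^\alpha=1/2$, we get $|f(x)|\le C_2=C_2(\Lambda,N_0,\alpha)$.

Now let $x,y\in B_1\setminus Z(u)$ and $r=|x-y|\in(0,2)$. Then $B_r(x)\subset B_{2r}(y)\subset B_{3r}(x)\subset B_8$. Using \eqref{approx} at both points, we find
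\begin{align*}
|f(x)-f(y)|\,\|u\|_{B_r(x)}&\le\|v-f(x)u\|_{B_r(x)}+\|v-f(y)u\|_{B_{2r}(y)}\\
&\le3C_1(1+C_2)\,r^\alpha\|u\|_{B_{3r}(x)}.
\end{align*}
By \eqref{iterated}, $\|u\|_{B_{3r}(x)}\le6^{N_0}\|u\|_{B_r(x)}$. Hence $|f(x)-f(y)|\le C|x-y|^\alpha$. Since $B_1\setminus Z(u)$ is dense in $B_1$, the function $f$ extends uniquely to $B_1$ with the same bounds.
\end{proof}

\begin{remark}
In Lemma \ref{extra}, the condition $w(x)=0\ne u(x)$ serves only to make the maximum of $\phi$ exist. No lower bound for $|u(x)|$ is used, and the limit $U$ may vanish at the origin. This is why the estimate is uniform as $x$ approaches the nodal set, including its singular points.
\end{remark}

\section{Uniform Bound on the Frequency and Entire Solutions}\label{Growth}

If Theorem \ref{Frequency} failed, a suitable blow-up of $v$ would decay exponentially in a half-space and vanish only where a polynomial does. The interior Harnack inequality rules this out.

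\begin{proof}[Proof of Theorem \ref{Frequency}]
Suppose that $u_k,v_k$ satisfy the hypotheses, with operators depending on $k$, and that $\|v_k\|_{B_2}>e^k\|v_k\|_{B_{1/2}}$. The function
\[
|v_k(x)|\exp\Big(-\frac{k}{3-|x|}\Big)
\]
attains its maximum over $B_3$ at some point $x_k$. This maximum is at least $e^{-k}\|v_k\|_{B_2}>\|v_k\|_{B_{1/2}}$, so $v_k(x_k)\ne0$ and $|x_k|\ge1/2$. We may assume that $x_k/|x_k|\to\nu$. Put
\[
d_k=3-|x_k|,\qquad r_k=\frac{d_k^2}{k},\qquad t_k(y)=\frac{|x_k+r_ky|-|x_k|}{r_k}.
\]
Then $r_k\to0$, $r_k/d_k\to0$, and $t_k(y)\to\nu\cdot y$ locally uniformly. For $y$ in a bounded set and $k$ large, $x_k+r_ky$ lies in $B_3$, and the choice of $x_k$ gives
\[
\Big|\frac{v_k(x_k+r_ky)}{v_k(x_k)}\Big|\le\exp\Big(\frac{k}{d_k-r_kt_k}-\frac{k}{d_k}\Big)=\exp\Big(\frac{t_k}{1-t_kr_k/d_k}\Big).
\]
So a subsequence of $v_k(x_k+r_ky)/v_k(x_k)$ converges to an entire solution $V$ with
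\begin{equation}\label{decay}
V(0)=1,\qquad|V(y)|\le e^{\nu\cdot y}\quad\text{in }\R^n.
\end{equation}
Let $U$ be the nonzero polynomial given by \eqref{blowup} for the same $x_k$ and $r_k$. By Lemma \ref{limits}, $Z(V)\subset Z(U)$.

Choose a unit vector $\omega$ with $\nu\cdot\omega<0$ at which the leading homogeneous part of $U$ does not vanish. There are $\epsilon,s_0>0$ such that $U$, and hence $V$, has no zeros in $B_{2\epsilon s}(s\omega)$ for any $s\ge s_0$. The Harnack inequality in these balls gives $|V((1+\epsilon)s\omega)|\ge c\,|V(s\omega)|$, with $c>0$ independent of $s$. Together with \eqref{decay}, this yields
\[
0<c^j\,|V(s_0\omega)|\le\exp\big(-(1+\epsilon)^js_0|\nu\cdot\omega|\big)\qquad(j=1,2,\dots),
\]
which is false for large $j$. This proves \eqref{growth}.

Finally, if $A_1$ is the matrix of $\cL_1$, the frequency is
\[
N_v(0,1)=\int_{B_1}\langle A_1\nabla v,\nabla v\rangle\Big/\int_{\partial B_1}\langle A_1x,x\rangle\,v^2 .
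\]
The numerator is at most $C(\Lambda)\|v\|_{B_2}^2$ by Caccioppoli's inequality. The denominator is at least $c(\Lambda)\|v\|_{B_{1/2}}^2$, because the Poisson kernel of $\cL_1$ in $B_1$ with pole in $B_{1/2}$ is bounded by $C(\Lambda)$. Moreover $\|v\|_{B_{1/2}}>0$, since $Z(v)\subset Z(u)$. So \eqref{growth} bounds $N_v(0,1)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Entire}]
Let $v$ be harmonic in $\R^n$ with $Z(v)=Z(u)$. We may assume $u\not\equiv0$, and then $v\not\equiv0$. The polynomials of degree at most $\deg u$ form a finite dimensional space that is invariant under translations and dilations. Hence $u$ satisfies the inequality in \eqref{doubling} on all balls of $\R^n$, with one constant $N_0$. Theorem \ref{Frequency}, applied to $u(Rx)$ and $v(Rx)$, gives $\|v\|_{B_{2R}}\le C\|v\|_{B_{R/2}}$ for all $R>0$. Thus $v$ has polynomial growth and is a polynomial. Lemma \ref{rigid}, with $P$ a polynomial of maximal degree among $u$ and $v$ and with $Q$ the other one, shows that they are proportional.
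\end{proof}

\end{document}
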